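\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{A coarse annulus theorem for finitely generated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Papasoglu's theorem on lines which separate finitely presented groups is false for finitely generated groups in general. We prove it for a quasi-isometry invariant class which contains all finitely generated one-ended linear groups in characteristic zero. We also prove a quasi-isometry invariance theorem for splittings of arbitrary finitely generated one-ended groups over Morse two-ended subgroups.
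\end{abstract}

\tableofcontents

\section{Introduction}

Our aim is the following coarse form of the annulus theorem, for groups which need not be finitely presented.

\begin{thm}\label{main}
Let $G$ be a finitely generated one-ended group with a two-ended subgroup $H$ such that $e(G,H)\geq 2$. Assume either that $G$ is stably one-ended or that $H$ is Morse. Then every finitely generated group quasi-isometric to $G$ splits over a two-ended subgroup or is virtually a surface group.
\end{thm}

\begin{cor}\label{classes}
Let $G$ and $G'$ be quasi-isometric finitely generated one-ended groups, neither of them virtually a surface group. Suppose that $G$ is linear in characteristic zero, or of type $FP_2$ over some field, or virtually locally indicable, or virtually torsion free elementary amenable. Then $G$ splits over a two-ended subgroup if and only if $G'$ does.
\end{cor}

Scott and Swarup \cite{SS}, and by another method Bowditch \cite{Bcut}, showed that a one-ended torsion free hyperbolic group splits over $\Z$ once it has an infinite cyclic subgroup $H$ with $e(G,H)\geq2$. This has since been extended in two directions. Dunwoody and Swenson \cite{DS} allow any finitely generated group, but the separating set must be a subgroup. Papasoglu \cite{P05} allows any coarsely embedded line, and so obtains quasi-isometry invariance, but the group must be finitely presented. Theorem \ref{main} gives quasi-isometry invariance without finite presentation. Its proof uses the theorem of Dunwoody and Swenson, but not that of Papasoglu.

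Here $e(G,H)$ is the number of ends of the quotient of a Cayley graph of $G$ by $H$, and a surface group is the fundamental group of a closed aspherical surface. A two-ended subgroup is \emph{Morse} if it is a Morse quasi-geodesic, as it always is in a hyperbolic group. To define the other hypothesis, attach a 2-cell to the Cayley graph along each loop of length at most $\ell$. An infinite group is \emph{stably one-ended} if, for some $\ell$ and some field of coefficients, this complex has $H^1_c=0$. For a finitely presented group this just means one-ended. Each of the conditions in Corollary \ref{classes} makes a one-ended group stably one-ended.

The two cases of Theorem \ref{main} need separate arguments, and in the first we prove more. Call a tree of bounded valence \emph{sparse} if the trivalent tree does not embed in it quasi-isometrically. A line is sparse, and so is any tree of subexponential growth.

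\begin{thm}\label{tree}
Let $G$ be a finitely generated stably one-ended group. If $G$ is coarsely separated by a coarsely embedded sparse tree, for instance by a line, then $G$ splits over a two-ended subgroup or is virtually a surface group.
\end{thm}

Neither hypothesis can be dropped. The lamplighter group $\Z/2\wr\Z$ is one-ended and coarsely separated by a line, yet has no splitting over a two-ended subgroup \cite{P12}. It is linear in characteristic two, so Theorem \ref{tree} holds for one-ended linear groups in characteristic zero but not in general. The product of two free groups of rank two is finitely presented, is coarsely separated by a regular tree, and has no such splitting either.

For hyperbolic groups, Bensaid, Genevois and Tessera \cite{BGT} obtain the same conclusion from any separating set of subexponential growth in the group. They ask whether a finitely generated group separated by an $n$-dimensional quasiflat virtually splits over a virtually abelian group of rank $n$. Theorem \ref{tree} settles the case $n=1$ for stably one-ended groups.

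Section 2 gives a criterion for a cyclic subgroup to separate, and section 3 provides examples of stably one-ended groups. In section 4 we extract from a separating tree a line of small cochains. In section 5 we fit the translates of these cochains together into a graph, and show that this graph is hyperbolic. In section 6 a relative form of Stallings' theorem supplies a periodic line in the graph which still separates $G$. This is the step that takes the place of finite presentation. Section 7 treats the Morse case.

Several ideas are borrowed. Moving a compactly supported 2-cocycle within its class, and studying the stabiliser of the class, is Kleiner's method of mobility sets. We know his unpublished manuscript only through the account of Margolis \cite{M}, who uses it for groups of type $FP_{n+1}$. The rectangle inequality of section 5 follows Bowditch's criterion for hyperbolicity \cite{Bsub} and his use of winding numbers in \cite{Bpl}. Kielak and Kropholler \cite{KK} also deduce hyperbolicity from an isoperimetric inequality for 0-cochains.

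One would like Theorem \ref{main} with neither of its two alternative assumptions. We have not been able to prove or disprove this. In a counterexample $H$ would not be Morse, and neither group would be stably one-ended. If either group were torsion free, it would violate the strong Atiyah conjecture (Proposition \ref{examples}).

\section{Cochains and ends of pairs}

Let $G$ be a group with finite generating set $\Sigma$. Its Cayley graph $X$ has an oriented edge $(x,s)$ from $x$ to $xs$ for each $x\in G$ and $s\in\Sigma$, and $G$ acts freely on the vertices and on the edges. We write $N_r(W)$ for the set of vertices within distance $r$ of $W$, and $X-N_r(W)$ for the subgraph spanned by the other vertices. A set is \emph{near} $W$ if it lies in some $N_r(W)$. The \emph{boundary} of $A\subset G$ consists of the ends of the edges which join $A$ to its complement $A^*$.

We say that $W$ \emph{coarsely separates} $G$ if there is a set $A$ whose boundary is near $W$, while neither $A$ nor $A^*$ is near $W$. Quasi-isometries preserve this property. If $e(G,H)\geq2$, then $H$ coarsely separates and $A$ can be taken $H$-invariant. This applies whenever $G$ splits over $H$ \cite{Sc}.

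\begin{lem}\label{comp}
Let $G$ be one-ended and let $H=\langle h\rangle$ be an infinite cyclic subgroup. Then $X-N_r(H)$ has finitely many infinite components, each invariant under a non-trivial power of $h$, and the union of its finite components is near $H$.
\end{lem}

\begin{proof}
Every component meets $N_{r+1}(H)$, which consists of finitely many $H$-orbits. So there are finitely many orbits of components. A component with trivial stabiliser contains at most one vertex of each $H$-orbit. It therefore has finite boundary, and is finite as $G$ has one end. A component with non-trivial stabiliser has a finite orbit.
\end{proof}

Each infinite component thus contains a bi-infinite path invariant under a non-trivial power of $h$. We call such a path a \emph{periodic line}. The lemma also shows that if $H$ coarsely separates $G$, then $e(G,\langle h^m\rangle)\geq2$ for some $m>0$. So the algebraic annulus theorem can be stated as follows.

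\begin{thm}[Dunwoody--Swenson \cite{DS}]\label{DS}
If a finitely generated one-ended group is coarsely separated by an infinite cyclic subgroup, then it splits over a two-ended subgroup or is virtually a surface group.
\end{thm}

Fix a field $k$. A \emph{cochain} is a $k$-valued function on the edges of $X$. It is evaluated on edge paths by summing with signs. It is \emph{finite} if its support is finite, and \emph{exact} if it is the coboundary $\delta u$ of a function $u\colon G\to k$. Equivalently, an exact cochain is one which vanishes on every loop. The next lemma will produce the separating subgroup in both cases of Theorem \ref{main}. One should think of $\omega$ as half of a separating line.

\begin{lem}\label{closing}
Let $G$ be one-ended, let $g\in G$ have infinite order, and let $\omega$ be a cochain such that:
\begin{enumerate}
\item for each loop $\gamma$, we have $\omega(g^n\gamma)=0$ for all but finitely many $n\in\Z$;
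\item $g\omega-\omega$ is the sum of a finite cochain and an exact cochain;
\item $\omega$ is not such a sum.
\end{enumerate}
Then $\langle g\rangle$ coarsely separates $G$.
\end{lem}

\begin{proof}
Write $g\omega-\omega$ as a finite cochain $c$ plus an exact one, and put $\sigma=\sum_{n\in\Z}g^nc$. For any loop $\gamma$,
\[
\sigma(\gamma)=\sum_{n\in\Z}\bigl(\omega(g^{-n-1}\gamma)-\omega(g^{-n}\gamma)\bigr)=0 .
\]
So $\sigma=\delta u$, and $u$ is constant on each component of $X-N_r(\langle g\rangle)$ for some $r$.

Suppose that $\langle g\rangle$ does not coarsely separate. By Lemma \ref{comp}, exactly one of these components is not near $\langle g\rangle$, and we can add a constant to $u$ so that its support is near $\langle g\rangle$. The constant function $gu-u$ is then zero. Hence $u=\sum g^nv$ with $v$ finitely supported, and $\sum g^n(c-\delta v)=0$. As $\langle g\rangle$ acts freely on edges, $c-\delta v=gb-b$ for a finite cochain $b$. Therefore $g(\omega-b)-(\omega-b)$ is exact, and $(\omega-b)(g^n\gamma)$ does not depend on $n$. It vanishes for large $n$, so $\omega-b$ is exact. This contradicts (3).
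\end{proof}

\section{Stably one-ended groups}

A cochain is \emph{$\ell$-closed} if it vanishes on all loops of length at most $\ell$. In these terms the definition reads as follows.

\begin{defn}\label{stable}
An infinite finitely generated group is \emph{stably one-ended} if, for some field $k$ and some $\ell$, every finite $\ell$-closed cochain is the coboundary of a finitely supported function.
\end{defn}

Equivalently, the group is one-ended and every finite $\ell$-closed cochain is exact.

\begin{lem}\label{qi}
Being stably one-ended is a quasi-isometry invariant.
\end{lem}

\begin{proof}
Let $G$ satisfy the definition with $k$ and $\ell$. Let $f\colon G\to G'$ be a quasi-isometry with coarse inverse $\bar f$, and extend both maps by sending edges to geodesic paths. Then $G'$ is one-ended. Let $c'$ be a finite $\ell'$-closed cochain on its Cayley graph, where $\ell'$ is large compared with $\ell$ and the constants of $f$ and $\bar f$. The cochain $c(e)=c'(f(e))$ is finite and $\ell$-closed, and so is exact. For a loop $\gamma$ in $G'$, the difference between $\gamma$ and $f\bar f(\gamma)$ is a sum of loops of bounded length, one for each edge. Thus $c'(\gamma)=c(\bar f(\gamma))=0$.
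\end{proof}

\begin{prop}\label{examples}
A finitely generated one-ended group $G$ is stably one-ended in each of the following cases.
\begin{enumerate}
\item $G$ is of type $FP_2$ over some field.
\item For some field $k$ and some subgroup $G_1$ of finite index, $kG_1$ embeds in a division ring.
\end{enumerate}
The second condition holds if $G$ is linear in characteristic zero. It also holds if $G$ has a subgroup of finite index which is locally indicable, or is torsion free and elementary amenable, or is torsion free and satisfies the strong Atiyah conjecture over $\mathbb Q$.
\end{prop}

\begin{proof}
In case (1), the translates of finitely many loops span the cycle space of $X$, so $\ell$-closed cochains are exact for large $\ell$.

In case (2), Lemma \ref{qi} lets us assume that $kG$ lies in a division ring $D$. To a finite cochain $c$ associate the row vector with entries $c_s=\sum_x c(x,s)\,x$, for $s\in\Sigma$. Regard a loop $\gamma$ as a chain, and associate to it the column vector $a(\gamma)$ with entries $a_s(\gamma)=\sum_y\gamma(y,s)\,y^{-1}$. Then
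\[
\sum_{g\in G}c(g\gamma)\,g=\sum_{s\in\Sigma}c_s\,a_s(\gamma).
\]
The columns $a(\gamma)$ span a right subspace of $D^\Sigma$, which is already spanned by the columns of finitely many loops. If $\ell$ exceeds the lengths of these loops, the formula shows that every finite $\ell$-closed cochain vanishes on all loops.

A finitely generated linear group in characteristic zero embeds in $GL_n(\Z_p)$ for some odd prime $p$, by Cassels' embedding theorem \cite{Ca}. A subgroup of finite index then lies in the first congruence subgroup $U$, which is a uniform pro-$p$ group. The ring $\mathbb F_p[[U]]$ contains $\mathbb F_pU$ and is a Noetherian domain \cite[Chapter 7]{DDMS}, so it has a division ring of fractions. The embeddings in the remaining cases are given by \cite{JL}, \cite{KLM} and \cite{Li} respectively.
\end{proof}

\begin{ex}
Let $G$ be the double of $\Z\wr\Z=(\bigoplus\Z)\rtimes\langle t\rangle$ along $\langle t\rangle$. It is one-ended, and it is not finitely presented because it retracts onto $\Z\wr\Z$. It maps onto $\Z$ with kernel a free product of two free abelian groups, so it is locally indicable. By Theorem \ref{main}, every finitely generated group quasi-isometric to $G$ splits over a two-ended subgroup.
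\end{ex}

\section{Separating trees}

In this section and the next two, $G$ satisfies the hypotheses of Theorem \ref{tree}, and $k$ and $\ell$ are as in Definition \ref{stable}. A loop is \emph{short} if its length is at most $\ell$. For a cochain $\omega$, let $d\omega$ be the function $\gamma\mapsto\omega(\gamma)$ on short loops. A finitely supported function on short loops is \emph{null} if it equals $db$ for some finite cochain $b$. The null functions form a $G$-invariant subspace.

\begin{prop}\label{strand}
There are vertices $x_i$, finite cochains $c_i$, and finitely supported functions $z_i$ on short loops, for $i\in\Z$, such that:
\begin{enumerate}
\item $i\mapsto x_i$ is a coarse embedding of $\Z$;
\item the triples $(x_i^{-1}x_{i+1},\,x_i^{-1}c_i,\,x_i^{-1}z_i)$ take only finitely many values;
\item $dc_i=z_{i+1}-z_i$, and no $z_i$ is null;
\item $\sum_i c_i$ is exact.
\end{enumerate}
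\end{prop}

\begin{proof}
Let $f$ be a coarse embedding of the vertices of a sparse tree $T$ whose image $W$ coarsely separates $G$, by means of a set $A$. Call a family of finitely supported objects $y_t$, indexed by vertices of $T$, \emph{uniform} if the translates $f(t)^{-1}y_t$ take finitely many values. For families indexed by oriented edges, use the initial vertex.

Assign each edge in the support of $\delta1_A$ to a vertex $t$ such that $f(t)$ is at bounded distance from it. This gives $\delta1_A=\sum_t a_t$ for a uniform family of cochains $a_t$. For an oriented edge $\epsilon$ of $T$, let $T_\epsilon$ be the component of $T-\epsilon$ containing the initial vertex, and put
\[
z_\epsilon=d\Bigl(\sum_{t\in T_\epsilon}a_t\Bigr).
\]
Since $\delta1_A$ vanishes on loops, a short loop in the support of $z_\epsilon$ meets the supports of $a_t$ and $a_{t'}$ for some $t$ and $t'$ on opposite sides of $\epsilon$. As $f$ is a coarse embedding, $t$ and $t'$ are then at bounded distance from $\epsilon$. The values of $z_\epsilon$ are integers of absolute value at most $\ell$. So the family $z_\epsilon$ is uniform. Reversing $\epsilon$ changes the sign of $z_\epsilon$, and $da_t$ is the sum of the $z_\epsilon$ over the edges starting at $t$.

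Let $T'$ be the union of the edges $\epsilon$ for which $z_\epsilon$ is not null. For the other edges, choose a uniform family of finite cochains $b_\epsilon$ with $db_\epsilon=z_\epsilon$, changing sign under reversal. Subtract from $a_t$ the $b_\epsilon$ of the edges starting at $t$, and call the result $c_t$. The $c_t$ form a uniform family with sum $\delta1_A$, and $dc_t$ is the sum of the $z_\epsilon$ over the edges of $T'$ starting at $t$. In particular, $T'$ has no vertex of valence one.

For $t\notin T'$ the cochain $c_t$ is $\ell$-closed. So $c_t=\delta w_t$ for a uniform family of functions $w_t$, and
\[
\sum_{t\in T'}c_t=\delta\Bigl(1_A-\sum_{t\notin T'}w_t\Bigr)
\]
is exact. If $T'$ were empty, $1_A$ would be constant outside a neighbourhood of $W$. Thus $T'$ is not empty.

Each vertex $t$ of $T'$ is the midpoint of a geodesic of length $2n$ in $T'$. Call $t$ \emph{$n$-isolated} if this geodesic contains all the vertices of $T'$ within distance $n$ of $t$ in $T$. Suppose that for some $n$ no vertex is $n$-isolated. Add to $T'$ all geodesics of $T$ of length at most $n$ between its vertices. The resulting forest has no vertex of valence one, and each of its vertices is within $2n$ of a branch point. It therefore contains a trivalent tree with each edge subdivided into at most $4n$ pieces. This is impossible, as $T$ is sparse.

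So choose an $n$-isolated vertex $t_n$ for each $n$. Along the corresponding geodesic, record the points $f(t)$, the cochains $c_t$, and the functions $z_\epsilon$ of the incoming edges, and translate them all by $f(t_n)^{-1}$. By uniformity, a diagonal subsequence is eventually constant in each position. The limit satisfies (1), (2) and (3). A fixed loop meets the support of $f(t_n)^{-1}c_t$ only when $t$ is at bounded distance from $t_n$. For large $n$, all such vertices of $T'$ lie on the geodesic. This gives (4).
\end{proof}

\section{Areas of closed paths}

Form a graph whose vertices are the $G$-translates of the pairs $(x_i,z_i)$, and whose oriented edges are the $G$-translates of the triples
\[
\bigl((x_i,z_i),\,(x_{i+1},z_{i+1}),\,c_i\bigr).
\]
By Proposition \ref{strand}, $G$ acts freely on this graph with finite quotient. The pairs $(x_i,z_i)$ lie along a bi-infinite path $p$. Let $Y$ be the component containing $p$, and let $S$ be the stabiliser of $Y$. Then $S$ acts freely and cocompactly on $Y$, so it is finitely generated and quasi-isometric to $Y$.

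Write a vertex $v$ of $Y$ as $(\pi v,z_v)$, and let $c_e$ be the cochain belonging to an edge $e$. The map $\pi$ is $S$-equivariant, and hence a coarse embedding. Let $P$ be its image. For a path $q$ in $Y$ from $v$ to $v'$, let $c_q$ be the signed sum of the $c_e$ along $q$. Then
\[
dc_q=z_{v'}-z_v .
\]
So the $z_v$ are all congruent modulo null functions, and none is null. Choose $K$ so that, for each vertex $v$, the set $N_K(\pi v)$ contains the loops in the support of $z_v$ and the supports of the $c_e$ for edges $e$ at $v$.

If $q$ is closed, then $c_q$ is $\ell$-closed, so $c_q=\delta w_q$ with $w_q$ finitely supported. We regard $|\supp w_q|$ as the area enclosed by $q$.

\begin{lem}\label{support}
There is $R\geq K$ such that $\supp w_q\subset N_R(P)$ for every closed path $q$.
\end{lem}

\begin{proof}
The function $w_q$ is constant on each component of $X-N_K(P)$, so it vanishes on the infinite ones. Every component meets $N_{K+1}(P)$, so there are finitely many $S$-orbits of components. Hence the union of the finite ones is near $P$.
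\end{proof}

\begin{lem}\label{rectangle}
There is $\lambda\geq1$ with the following property. Let $q=q_1q_2q_3q_4$ be a closed path in $Y$ with $d_Y(q_1,q_3)\geq D$ and $d_Y(q_2,q_4)\geq D$, where $D\geq10\lambda$. Then
\[
|\supp w_q|\geq\Bigl(\frac{D}{5\lambda}-2\Bigr)^2 .
\]
\end{lem}

\begin{proof}
For $x\in N_{R+\ell}(P)$, choose a vertex $\hat x$ of $Y$ with $d(x,\pi\hat x)\leq R+\ell$. Since $\pi$ is a coarse embedding, there is $\lambda\geq1$ such that $d_Y(\hat x,\hat y)\leq\lambda$ when $d(x,y)\leq\ell+1$, and $d_Y(\hat x,v)\leq\lambda$ when $x\in N_K(\pi v)$. Let $\phi$ and $\psi$ be the distances in $Y$ from $q_1$ and from $q_2$. Put $\phi(x)=\phi(\hat x)$ and $\psi(x)=\psi(\hat x)$, and write $w=w_q$.

We claim that, for all $s$ and $t$ in the interval $(2\lambda,D-2\lambda)$, some point of $\supp w$ satisfies $|\phi-s|\leq2\lambda$ and $|\psi-t|\leq2\lambda$. The lemma follows on letting $s$ and $t$ run through the multiples of $5\lambda$.

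Suppose that the claim fails for $s$ and $t$. Let $v_0,v_1,\dots$ be the successive vertices of $q$, indexed cyclically. Let $\eta_j$ be $1$ if $\phi(v_j)<s$, and $0$ otherwise. Let $c^-$ be the signed sum of the $c_e$ over those steps of $q$ from $v_j$ to $v_{j+1}$ for which $\eta_j=1$. Let $w^-$ equal $w$ where $\phi<s$, and vanish elsewhere. We study the finite cochain
\[
\theta=c^--\delta w^- .
\]

Let $x$ be the initial vertex of an edge in the support of $\theta$. If $\phi(x)<s-\lambda$, then both $c^-$ and $\delta w^-$ agree with $c_q$ on this edge. If $\phi(x)>s+\lambda$, then both vanish on it. So $|\phi(x)-s|\leq\lambda$. Now there are two possibilities.
\begin{itemize}
\item The edge has an end in $\supp w$. Then $|\psi(x)-t|>\lambda$, because the claim fails.
\item The point $\hat x$ is within $\lambda$ of a vertex $v$ of $q$. Then $0<\phi(v)<D$, so $v$ lies on $q_2$ or $q_4$. Hence $\psi(x)\leq\lambda$ or $\psi(x)\geq D-\lambda$, and again $|\psi(x)-t|>\lambda$.
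\end{itemize}
Consequently a short loop which meets the support of $\theta$ lies wholly in $\{\psi<t\}$ or wholly in $\{\psi>t\}$. Let $\theta_1$ be the part of $\theta$ in $\{\psi<t\}$. Then $d\theta_1$ is the part of $d\theta$ in $\{\psi<t\}$.

On the other hand,
\[
d\theta=dc^-=\sum_j(\eta_{j-1}-\eta_j)\,z_{v_j}.
\]
As $\eta$ is $1$ on $q_1$ and $0$ on $q_3$, only steps of $q_2$ and $q_4$ contribute. The terms from $q_2$ are supported in $\{\psi<t\}$, and those from $q_4$ in $\{\psi>t\}$. So $d\theta_1$ is the sum of the terms from $q_2$. Their coefficients add up to $1$, so this sum is congruent to $z_{v_0}$ modulo null functions. But $d\theta_1$ is null and $z_{v_0}$ is not. This proves the claim.
\end{proof}

\begin{prop}\label{hyp}
If $G$ is not virtually $\Z^2$, then $S$ is a hyperbolic group.
\end{prop}

\begin{proof}
By Gromov's polynomial growth theorem in the form of \cite{DW}, and Bass' formula \cite{Ba}, an infinite group which is not virtually $\Z$ or $\Z^2$ has balls of cardinality at least a constant times $r^3$. By \cite{CS}, there is therefore $C$ such that each finite set $\Omega\subset G$ satisfies $|\Omega|\leq C|\partial\Omega|^{3/2}$, where $\partial\Omega$ is the set of edges leaving $\Omega$. Each edge leaving $\supp w_q$ lies in the support of $c_q$. Hence
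\begin{equation}\label{upper}
|\supp w_q|\leq C'\,\mathrm{length}(q)^{3/2}
\end{equation}
for all closed paths $q$, with $C'$ independent of $q$.

Suppose that $Y$ is not hyperbolic. Then some asymptotic cone of $Y$, with scale factors $r_n\to\infty$, is not a real tree \cite[Chapter 11]{DK}, and so contains a simple closed curve. Divide the curve into four consecutive arcs, and let $\varepsilon>0$ be a lower bound for the distances between opposite arcs. Choose finitely many points round the curve, including the four division points, with consecutive points less than $\varepsilon/4$ apart. Represent them by sequences of vertices of $Y$, and join consecutive vertices by geodesics. For arbitrarily large $n$ this gives a closed path of length $O(r_n)$ to which Lemma \ref{rectangle} applies with $D=\varepsilon r_n/2$. Its area is at least a constant times $r_n^2$, contradicting (\ref{upper}).
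\end{proof}

\section{Proof in the stably one-ended case}

Any element of infinite order in $S$ yields a periodic cochain which is $\ell$-closed. If $G$ is finitely presented and $\ell$ is large, this cochain is exact. In general it may be non-zero on a long loop, so the element has to be chosen with care. For this we use the relative form of Stallings' theorem.

\begin{thm}[Swarup \cite{Sw}]\label{swarup}
Let $F_1$ be a finitely generated subgroup of a finitely generated group $F$. Suppose that some subset of $F$ has finite boundary, is neither finite nor cofinite, and differs by a finite set from a union of cosets $xF_1$. Then $F$ has a splitting over a finite subgroup in which $F_1$ lies in a vertex group.
\end{thm}

The hypothesis says that the restriction $H^1(F;\mathbb F_2F)\to H^1(F_1;\mathbb F_2F)$ has non-zero kernel.

\begin{lem}\label{free}
Let $F$ be a finitely generated free group, and let $\mathcal U$ be an $F$-invariant family of clopen subsets of $\partial F$. Suppose that no member of $\mathcal U$ separates the distinct points $\xi,\xi'\in\partial F$. Then there is $g\neq1$ in $F$ whose two fixed points are not separated by any member of $\mathcal U$.
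\end{lem}

\begin{proof}
Among finitely generated subgroups whose boundary contains $\xi$ and $\xi'$, choose one of least rank. Replace $F$ by this subgroup, and intersect the members of $\mathcal U$ with its boundary. It suffices to show that each member of $\mathcal U$ is now empty or all of $\partial F$, for then any $g\neq1$ will do.

Suppose that $U\in\mathcal U$ is neither. Call two points of $\partial F$ equivalent if no translate of $U$ separates them. The classes are closed. For a closed set $Z$, let $T_Z$ be the union of the lines in the Cayley tree with both ends in $Z$. Since $U$ and its complement are disjoint and closed, their trees meet in a finite set. Any two distinct classes are separated by a translate of $U$. So there is $m$ such that the trees of distinct classes share no segment of length $m$. Each vertex of $T_Z$ is the end of a segment of length $m$ in $T_Z$, so only finitely many classes have trees passing through the identity.

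Let $Z$ be the class of $\xi$ and $\xi'$, and let $F_1$ be its stabiliser. As $x$ runs through the vertices of $T_Z$, the classes $x^{-1}Z$ take finitely many values. Thus $F_1$ acts on $T_Z$ with finite quotient. It is therefore finitely generated, and $\partial F_1=Z$.

Choose $\hat U\subset F$ with finite boundary whose set of limit points is $U$. The limit set $xZ$ of a coset $xF_1$ lies in $U$ or in its complement. So each coset lies in $\hat U$ or in its complement, apart from finitely many points. Only finitely many cosets meet both sets, since $\hat Uy$ differs from $\hat U$ by a finite set for each of the finitely many generators $y$ of $F_1$. By Theorem \ref{swarup}, $F_1$ lies in a proper free factor of $F$. This factor has smaller rank than $F$ and contains $\xi$ and $\xi'$ in its boundary, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tree}]
We may assume that $G$ is not virtually $\Z^2$, so that $S$ is hyperbolic. Let $\gamma$ be a loop in $X$, of any length. The function $e\mapsto c_e(\gamma)$ is a finite cochain on $Y$. It vanishes on each closed path $q$, because $c_q$ is exact. So it is the coboundary of a function $u_\gamma$ on the vertices of $Y$, unique up to a constant. This function extends to a locally constant function on the space of ends of $Y$, and $S$ permutes the $u_\gamma$ up to constants. By part (4) of Proposition \ref{strand}, each $u_\gamma$ takes the same value at the two ends of $p$.

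Fix a vertex $v$ of $Y$. We claim that there is $g\in S$ of infinite order such that, for every loop $\gamma$,
\begin{equation}\label{ends}
u_\gamma(g^nv)=u_\gamma(g^{-n}v)\quad\text{for all large }n .
\end{equation}

If $S$ is not virtually free, then it has a finitely generated one-ended subgroup $S_1$, by Dunwoody's accessibility theorem \cite{Du}. The function $s\mapsto u_\gamma(sv)$ has finite coboundary on a Cayley graph of $S_1$, so it is constant outside a finite set. An infinite subgroup of a hyperbolic group contains an element of infinite order, and any such element of $S_1$ satisfies (\ref{ends}).

If $S$ has a free subgroup $F$ of finite index, then $Y$ is quasi-isometric to a tree and its space of ends is $\partial F$. The two ends of $p$ are distinct. Otherwise the two halves of $p$ would both pass through a sequence of sets of bounded diameter going to infinity, whereas $i\mapsto x_i$ is a coarse embedding. Lemma \ref{free}, applied to the level sets of the $u_\gamma$, now gives the required $g$.

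Let $q$ be a path from $v$ to $gv$, and put $\omega=\sum_{j\geq0}g^jc_q$. We check the conditions of Lemma \ref{closing}. For $n$ large and negative, $g^n\gamma$ misses the support of $\omega$. For $n$ large and positive,
\[
\omega(g^n\gamma)=\sum_{j\in\Z}(g^jc_q)(\gamma)=\lim_{m\to\infty}\bigl(u_\gamma(g^mv)-u_\gamma(g^{-m}v)\bigr)=0 .
\]
Next, $g\omega-\omega=-c_q$ is finite. Finally $d\omega=-z_v$ is not null, so $\omega$ is not the sum of a finite cochain and an exact one. Thus $\langle g\rangle$ coarsely separates $G$, and Theorem \ref{DS} completes the proof.
\end{proof}

The stably one-ended case of Theorem \ref{main} follows. A group quasi-isometric to $G$ is stably one-ended by Lemma \ref{qi}, and is coarsely separated by the image of $H$, which is a coarsely embedded line. For Corollary \ref{classes}, Proposition \ref{examples} and Lemma \ref{qi} show that both groups are stably one-ended, and we apply Theorem \ref{main} to each.

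\section{Proof in the Morse case}

A quasi-geodesic is \emph{Morse} with gauge $\mu$ if every $(K,K)$-quasi-geodesic with ends on it stays within $\mu(K)$ of it. Call two sets \emph{parallel} if each is near the other. We use the following standard facts (see \cite[Section 2]{Co}), in which the resulting constants and gauges depend only on the given ones.
\begin{itemize}
\item Subpaths of Morse geodesics are Morse. The image of a Morse quasi-geodesic under a quasi-isometry is at bounded Hausdorff distance from a Morse geodesic.
\item Parallel Morse geodesic lines are at bounded Hausdorff distance.
\item If two sides of a geodesic triangle are Morse, then so is the third, and the triangle is slim. Hence a geodesic quadrilateral with three Morse sides is slim.
\end{itemize}

\begin{lem}\label{morse}
Given $\mu$ and $K$, there is $C$ such that the following hold for a geodesic line $L$ and geodesic rays $\rho,\rho'$, all Morse with gauge $\mu$.
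\begin{enumerate}
\item If $\rho$ starts within $K$ of $L$ and $d(\rho(s),L)>C$, then $d(\rho(t),L)\geq t-s-C$ for all $t\geq s$.
\item If $\rho$ and $\rho'$ start on $L$ and $N_K(\rho)$ meets $N_K(\rho')$, then the segment of $L$ between their initial points lies within $C$ of $\rho\cup\rho'$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), join $\rho(0)$ and $\rho(t)$ to nearest points of $L$. The resulting quadrilateral is slim, so $\rho(s)$ is within $C$ of the side of length $d(\rho(t),L)$. For (2), use the quadrilateral formed by $L$, the two rays, and a geodesic of length at most $2K$ between them.
\end{proof}

We say that a ray \emph{leaves} a set if its distance from the set tends to infinity. After a change of constants, the lemma applies to Morse quasi-geodesics as well.

Now let $H$ be Morse, with $e(G,H)\geq2$. Passing to a subgroup of finite index, we take $H=\langle h\rangle$. Let $U_0$ be an $H$-invariant set by means of which $H$ coarsely separates $G$. Let $f\colon G'\to G$ be a quasi-isometry with coarse inverse $\bar f$, and let $L$ be a Morse geodesic line in $G'$ parallel to $\bar f(H)$. Then $G'$ is one-ended and $L$ coarsely separates it. For a quasi-isometry $\varphi$ of $G$ with coarse inverse $\bar\varphi$, we write $\varphi[U]$ for $\bar\varphi^{-1}(U)$.

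\begin{lem}\label{fork}
Either $L$ is parallel to a two-ended subgroup of $G'$, or there is a quasi-isometry $\varphi$ of $G$ such that $\varphi(H)$ is the union of a ray near $H$ and a ray which leaves $H$.
\end{lem}

\begin{proof}
Suppose first that, for some $R$, each translate of $L$ which shares a segment of length $R$ with $L$ is parallel to $L$. Let $E$ be the group of all $y\in G'$ with $yL$ parallel to $L$. These lines are at bounded Hausdorff distance from $L$, so $E$ is near $L$. Two segments of $L$ of length $R$ which spell the same word differ by an element of $E$, so $L$ is near $E$. Thus $E$ is parallel to $L$, and is two-ended.

Otherwise, for each $R$ there is a translate $yL$ which shares a segment of length $R$ with $L$ but is not parallel to it. Follow $yL$ from this segment to a first point at distance greater than $C$ from $L$. Taking this point as origin, we get a parametrisation $\beta$ of $yL$ such that $\beta(t)\in N_C(L)$ for $-R\leq t<0$. By Lemma \ref{morse}, $d(\beta(t),L)\geq t-C$ for $t\geq0$. Under $f$, the lines $L$ and $yL$ correspond to $H$ and $fy\bar f(H)$, and the quasi-isometries $fy\bar f$ have uniform constants. Compose on both sides with powers of $h$, so that the point corresponding to $\beta(0)$ and its preimage in $H$ are at bounded distance from the identity. A subsequential limit as $R\to\infty$ is the required $\varphi$.
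\end{proof}

In the first case Theorem \ref{DS} finishes the proof, so assume the second. Let $a=\{h^n:n\leq0\}$ and $b=\{h^n:n\geq0\}$. After inverting $h$ if necessary, $\varphi(H)$ consists of a ray parallel to $a$ and a ray $\rho_0$ which leaves $H$. We use this to build a cut across $H$.

\begin{lem}\label{cross}
There is a set $B\subset G$ whose boundary is near the union of two Morse rays which leave $H$, such that $h^n\in B$ and $h^{-n}\notin B$ for all large $n$.
\end{lem}

\begin{proof}
Say that two sets \emph{agree along $a$} if there is $s$ such that, for every $R$, they agree at all but finitely many points of $N_R(a)-N_s(H)$.

Put $V_0=\varphi[U_0]$, and choose $r$ so that its boundary lies in $N_r(a\cup\rho_0)$. Choose a periodic line in each infinite component $Q$ of $X-N_r(H)$. The end of this line which follows $a$ lies eventually in $V_0$ or eventually in $V_0^*$. Let $U$ be the union of the components $Q$ for which it lies in $V_0$. Each point of $Q\cap N_R(H)$ is joined to the periodic line by a path in $Q$ of length bounded in terms of $R$. Far along $a$, these paths avoid $N_r(\rho_0)$. So $V_0$ and $U$ agree along $a$.

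As $U_0$ is $H$-invariant, for each $s$ there is $R$ such that every point of $\varphi(H)$ is within $R$ of points of both $V_0$ and $V_0^*$ at distance at least $s$ from $\varphi(H)$. Applying this far along $a$ shows that neither $U$ nor $U^*$ is near $H$. By Lemma \ref{comp}, both contain periodic lines arbitrarily far from $H$.

We make the following observation.
\begin{quote}
$(*)$ Let $V$ agree with $U$ along $a$ and have boundary near $a\cup\rho$, where $\rho$ is a ray which leaves $H$. If $\rho$ is eventually in $U$, then $b$ is eventually in $V^*$. If $\rho$ is eventually in $U^*$, then $b$ is eventually in $V$.
\end{quote}
For the first assertion, take a periodic line in $U^*$ far from $H$. It misses the boundary of $V$, and its end along $a$ lies in $V^*$, so all of it lies in $V^*$. Far along $b$, it is joined to $b$ by paths of bounded length, which also miss the boundary of $V$. The second assertion is symmetric.

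After replacing $U_0$, $V_0$ and $U$ by their complements if necessary, $\rho_0$ is eventually in $U$. So $b$ is eventually in $V_0^*$. Note also that $b$ leaves $\varphi(H)$.

Consider the quasi-isometries $\psi=\varphi h^i\bar\varphi$. They have uniform constants and slide $\varphi(H)$ along itself. Outside a fixed neighbourhood of $\varphi(H)$, they preserve $V_0$ and $V_0^*$. Choose $i$ so that the ray $\rho_1=\psi(b)$ starts very far along $a$. This ray leaves $\varphi(H)$ into $V_0^*$, at a rate independent of $i$. On a ball about its initial point, as large as we please, $\varphi(H)$ and $H$ are at bounded distance, and $V_0$ agrees with $U$ outside a fixed neighbourhood of $H$. So within this ball $\rho_1$ goes far from $H$ into $U^*$. By Lemma \ref{morse}(1) it does not return: it leaves $H$ and stays in $U^*$.

The set $V_1=\psi[U]$ has boundary near $a\cup\rho_1$. Along $a$ it agrees with $\psi[V_0]$, hence with $V_0$ and with $U$. By $(*)$, $b$ is eventually in $V_1$. Let $B$ be the symmetric difference of $V_0$ and $V_1$, with $N_s(a)$ removed for a large $s$. Then $B$ meets each $N_R(a)$ in a finite set, so its boundary is near $\rho_0\cup\rho_1$. It contains all but finitely many points of $b$.
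\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in the Morse case]
We work in $G'$, over any field. Put $A=f^{-1}(U_0)$ and $B_n=f^{-1}(h^nB)$. Orient $L$ in the direction of $h$, and let $x_n$ be a point of $L$ nearest to $\bar f(h^n)$. There are a gauge and a constant $K$, independent of $n$, with the following properties.
\begin{itemize}
\item The boundary of $A$ lies in $N_K(L)$.
\item The boundary of $B_n$ lies in $N_K(M_n)$, where $M_n$ is the union of two Morse geodesic rays $\rho$ from $x_n$, each with $d(\rho(t),L)\geq t-K$.
\item $B_n$ contains the points of $L$ more than $K$ after $x_n$, and none of those more than $K$ before $x_n$.
\end{itemize}

Let $R$ be large. By the pigeonhole principle there are $n$ and $m$, with $x_m$ at least $R$ beyond $x_n$, such that $g=x_mx_n^{-1}$ has the following property. On the ball of radius $R$ about $x_m$, the oriented line $gL$ coincides with $L$, and $gA$ coincides with $A$. The rays of $gM_n$ leave $gL$, so within this ball they go far from $L$. By Lemma \ref{morse}(1), each such ray satisfies $d(\rho(t),L)\geq t-K'$ for all $t$, with $K'$ independent of $R$. Hence $gB_n$ contains the points of $L$ more than a bounded distance after $x_m$, and none of those more than a bounded distance before $x_m$.

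We first show that $g$ has infinite order. For large $R$, Lemma \ref{morse}(2) shows that the connected sets $N_K(M_n)$ and $N_K(gM_n)$ are disjoint. The second contains $x_m\in B_n$, so it lies in $B_n$. The first contains $x_n\notin gB_n$, so it misses $gB_n$. Thus $gB_n-B_n$ has empty boundary, and so is empty. A point of $L$ midway between $x_n$ and $x_m$ lies in $B_n$ but not in $gB_n$. So $gB_n$ is a proper subset of $B_n$, and $g$ has infinite order.

For a set $V$ and a cochain $\sigma$, let $\sigma|_V$ agree with $\sigma$ on the edges which start in $V$ and vanish on the others. We apply Lemma \ref{closing} to
\[
\omega=(\delta1_A)|_{B_n}.
\]
Only finitely many translates of a given loop meet the boundaries of both $A$ and $B_n$, and $\omega$ vanishes on all the others. This gives condition (1).

The sets $B_n$ and $gB_n$ agree on $N_K(L)$ outside a finite set. So $g\omega-\omega$ differs by a finite cochain from $(\delta u)|_{gB_n}$, where $u=1_{gA}-1_A$. Beyond a distance independent of $R$, the $K$-neighbourhood of each ray of $gM_n$ misses the boundaries of $A$ and $gA$. So $u$ is constant there, and the constant is zero because $A$ and $gA$ coincide on the ball. Thus $u$ vanishes at all but finitely many boundary points of $gB_n$. Hence $(\delta u)|_{gB_n}$ differs from $\delta(u1_{gB_n})$ by a finite cochain. This gives condition (2).

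Finally, $U_0$ and $U_0^*$ contain periodic lines arbitrarily far from $H$. Their images give paths in $A$ and in $A^*$, parallel to $L$, which avoid any given finite set. Join these paths far along the positive end of $L$ by a path in $B_n$, and far along the negative end by a path outside $B_n$. We obtain a loop which avoids the finite set and on which $\omega=\pm1$. This gives condition (3).

So $\langle g\rangle$ coarsely separates $G'$, and Theorem \ref{DS} completes the proof.
\end{proof}

\end{document}
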